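\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Spinc}{\operatorname{Spin}^c}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Torsion and the sutured Floer polytope]{Non-commutative torsion and the sutured Floer polytope}
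\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sutured Floer polytope of a taut balanced sutured $3$-manifold coincides with the Newton polytope of its Reidemeister torsion over the Linnell skew field of the fundamental group.
No assumption is made on the second homology.
The proof identifies both polytopes with one face of the dual Thurston norm ball of a closed $3$-manifold.
We also show that the sutured Floer polytope is detected by the twisted torsion of a single representation with finite image, and that it is multiplicative under finite coverings.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M, \gamma)$ be a connected taut balanced sutured $3$-manifold, and let $R_+, R_-$ be the two parts of $\partial M$ determined by the sutures.
The sutured Floer homology $SFH(M, \gamma)$ splits as a direct sum indexed by an affine space over $H_1(M)$.
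We denote by $P(M, \gamma) \subset H_1(M; \R)$ the convex hull of the indices of the non-zero summands.
It is defined up to translation, and we write $\doteq$ for equality up to translation.

This polytope was introduced by Juh\'{a}sz~\cite{J3}.
He showed that taut decompositions along suitable surfaces without closed components give faces of it, and that every face arises in this way if $H_2(M) = 0$.
Altman, Friedl and Juh\'{a}sz~\cite{AFJ} related its vertices to taut depth one foliations.
For link exteriors in rational homology spheres it is determined by the Thurston norm, by theorems of Ozsv\'{a}th and Szab\'{o}~\cite{OS5} and Ni~\cite{N1}.
In general the situation is different.
Friedl, Juh\'{a}sz and Rasmussen~\cite{FJR} found that $P(M, \gamma)$ need not be centrally symmetric, and that its width can be smaller than the sutured Thurston norm.
They also proved that the Euler characteristic of $SFH(M, \gamma)$ is an abelian Reidemeister torsion, which is computed by Fox calculus.
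The Newton polytope of this torsion is only an inner bound.
For the exterior of the Conway knot with two meridional sutures, it is a point and $P(M, \gamma)$ is a segment of length $6$.

This leaves the problem of finding a torsion which recovers the whole polytope.
There is a candidate.
The pair $(M, R_+)$ has a square Fox matrix $A$ over $\Z[\pi_1 M]$, and Herrmann~\cite{He} showed that $A$ is invertible over the Linnell skew field of $\pi_1 M$.
The polytope homomorphism of Friedl and L\"{u}ck~\cite{FL} assigns a Newton polytope $P^{(2)}(M, \gamma)$ to the Dieudonn\'{e} determinant of $A$.
For manifolds with empty or toroidal boundary they proved that the corresponding polytope is half the dual Thurston norm ball.
Duan~\cite{D} studied the torsion of taut sutured manifolds and showed that a taut decomposition corresponds to taking a leading term.

Our aim is to solve the problem for all taut balanced sutured manifolds.

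\begin{thm}[Theorem \ref{thm_main}] \label{thm_I1}
For every connected taut balanced sutured manifold $(M, \gamma)$, we have $P(M, \gamma) \doteq P^{(2)}(M, \gamma)$.
\end{thm}

When $H_2(M) = 0$, the parallel decomposition formulas of \cite{J3} and \cite{D} already suggest such an equality, although we have not found it in the literature.
In general a homology class may be represented only by surfaces with closed components, and the decomposition theorem for sutured Floer homology does not apply to them.
We get around this by the following result.

\begin{thm}[Lemma \ref{lem_closure} and Theorem \ref{thm_face}] \label{thm_I2}
If $M$ is not a ball, then $M$ embeds in a closed irreducible $3$-manifold $Y$ so that $H_1(M; \R) \to H_1(Y; \R)$ is injective and carries $2 P(M, \gamma)$ onto a translate of a face of the dual Thurston norm ball of $Y$.
\end{thm}

We then obtain two statements in which no skew field appears.
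For a representation $\rho \colon \pi_1 M \to GL_k(\C)$, let $A^{\rho}$ be the matrix obtained from $A$ by replacing each $g \in \pi_1 M$ with $\rho(g)$ times the class of $g$ in $H_1(M) / \text{torsion}$.

\begin{thm}[Theorem \ref{thm_rep}] \label{thm_I3}
There is a representation $\rho \colon \pi_1 M \to U(k)$ with finite image such that the Newton polytope of $\det A^{\rho}$ is a translate of $k P(M, \gamma)$.
\end{thm}

\begin{thm}[Theorem \ref{thm_cover}] \label{thm_I4}
If $p \colon (\widehat{M}, \hat{\gamma}) \to (M, \gamma)$ is a connected covering of finite degree $d$, then $p_* P(\widehat{M}, \hat{\gamma}) \doteq d \, P(M, \gamma)$.
\end{thm}

Since $H_2(\widehat{M})$ can be non-zero when $H_2(M) = 0$, the last theorem needs the general form of Theorem \ref{thm_I1} even for such $M$.

The manifold $Y$ is a closure in the sense of Kronheimer and Mrowka~\cite{KM}.
Closures adapted to given homology classes were used by Ghosh and Li~\cite{GL} to grade sutured monopole and instanton homology.
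Lekili~\cite{Le} identified the total group $SFH(M, \gamma)$ with a summand of the Floer homology of a closure.
We need to follow individual $\Spinc$ structures, and we do so directly, without his isomorphism.
On the torsion side we pass to leading terms of Dieudonn\'{e} determinants, a technique found in \cite{FH}, \cite[Section 5]{Ki}, \cite{FK} and \cite{D}.

Section \ref{sec_2} fixes the definitions and states the results that we quote.
In Section \ref{sec_3} we construct $Y$ and identify $P^{(2)}(M, \gamma)$ with a face of its dual Thurston norm ball.
Section \ref{sec_4} does the same for $P(M, \gamma)$ and contains the proofs of Theorems \ref{thm_I1} and \ref{thm_I2}.
Theorems \ref{thm_I3} and \ref{thm_I4} are proved in Section \ref{sec_5}.

All manifolds are compact and oriented.
Floer homology has coefficients in $\F := \Z / 2$, and ordinary homology has coefficients in $\Z$, if no others are indicated.

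\section{Definitions} \label{sec_2}
\subsection{The sutured Floer polytope}
We follow the terminology of \cite{Ga, J1, J2, J3}.
A sutured manifold $(M, \gamma)$ is \textit{balanced} if $M$ has no closed components, $\gamma$ consists of annuli and meets every component of $\partial M$, and $\chi(R_+) = \chi(R_-)$.
It is \textit{taut} if $M$ is irreducible and $R_+ \cup R_-$ is incompressible and Thurston norm minimizing in $H_2(M, \gamma)$.

An element of $\Spinc(M, \gamma)$ is represented by a nowhere vanishing vector field which points outward along $R_+$, points inward along $R_-$, and crosses $\gamma$ from $R_-$ to $R_+$.
Its first Chern class is the Euler class of the normal plane field.
The set $\Spinc(M, \gamma)$ is an affine space over $H^2(M, \partial M)$, and adding $h$ changes the Chern class by $2h$.
We identify $H^2(M, \partial M)$ with $H_1(M)$ so that a closed curve evaluates on a surface by counting its crossings in the direction of the positive normal.
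The same conventions are used for closed manifolds.

\begin{defn}
We set $\Su(M, \gamma) := \{ \s \in \Spinc(M, \gamma) ~;~ SFH(M, \gamma, \s) \neq 0 \}$.
The \textit{sutured Floer polytope} $P(M, \gamma)$ is the convex hull of the image of $\Su(M, \gamma) - \s_0$ in $H_1(M; \R)$, where $\s_0$ is any element of $\Spinc(M, \gamma)$.
\end{defn}

If $(M, \gamma)$ is taut, then $\Su(M, \gamma) \neq \emptyset$ by \cite[Theorem 1.4]{J2}.
The polytope of \cite{J3} is defined by Chern classes, and is a translate of $2 P(M, \gamma)$.

Suppose that $\partial M$ is connected.
A trivialization $t$ of the normal plane field over $\partial M$ defines a relative class $c_1(\s, t) \in H^2(M, \partial M)$.
To a decomposing surface $S$, Juh\'{a}sz associates a number $c(S, t) = \chi(S) + I(S) - r(S, t)$.
We need the following case of \cite[Theorem 1.3]{J2} and \cite[Sections 4 and 5]{J3}.

\begin{thm}[Juh\'{a}sz] \label{thm_J}
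Let $(M, \gamma)$ be balanced with $\partial M$ connected, and let $(M', \gamma')$ be obtained by decomposing along a connected surface $S$ with one boundary circle.
If $\partial S \subset R_{\pm}$, assume that $[\partial S] \neq 0$ in $H_1(R_{\pm})$.

(i) Every $\s \in \Su(M, \gamma)$ satisfies $\langle c_1(\s, t), [S] \rangle \geq c(S, t)$.

(ii) Gluing vector fields along $S$ and adjusting them near $\partial M$ defines a map $f_S \colon \Spinc(M', \gamma') \to \Spinc(M, \gamma)$, which is affine over $H_1(M') \to H_1(M)$.
Equality holds in (i) on the image of $f_S$, and $f_S$ maps $\Su(M', \gamma')$ onto the set of those $\s \in \Su(M, \gamma)$ for which equality holds.
\end{thm}

If $\partial S \subset R_{\pm}$, then the index $I(S)$ is zero, and the rotation number $r(S, t)$ changes sign with the orientation of $S$ (see \cite[Section 3]{J2}).
In this case
\begin{equation} \label{eq_c}
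c(S, t) + c(-S, t) = 2 \chi(S).
\end{equation}

\subsection{The torsion polytope}
Let $G$ be the fundamental group of an irreducible $3$-manifold with positive first Betti number.
Then $G$ is locally indicable~\cite{Ho}, and so $G$ and its subgroups satisfy the strong Atiyah conjecture~\cite{JL}.
Hence the division closure $\D(G)$ of $\Q[G]$ in the algebra of affiliated operators is a skew field, the \textit{Linnell skew field}.
It has the following properties (see \cite{Li} and \cite[Chapter 10]{Lu}).

\begin{itemize}
\item[(D1)] If $G' \leq G$, then $\D(G') \subset \D(G)$.
If the index is finite, then representatives of the cosets $G' g$ form a left $\D(G')$-basis of $\D(G)$.
\item[(D2)] If $G \to H$ is an epimorphism onto a free abelian group with kernel $K$, then $\D(K)$ and $G$ generate a crossed product $\D(K) * H$, whose Ore localization is $\D(G)$.
\end{itemize}

Take $H$ to be $H_G := H_1(G) / \text{torsion}$.
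A non-zero element $f \in \D(K) * H_G$ has a finite support in $H_G$, and we write $\PP(f)$ for its convex hull.
Products go to Minkowski sums.
Thus $\PP$ extends to a homomorphism from the abelianization of $\D(G)^{\times}$ to the group of formal differences of polytopes in $H_G \otimes \R$; see \cite{FL}.

For $\phi \in H^1(G)$ and a polytope $P$, let $F_{\phi} P$ be the face of $P$ on which $\phi$ is \textit{minimal}.
Both $F_{\phi}$ and the minimum of $\phi$ are additive, and so they extend to formal differences.
The minimum $v_{\phi}(z)$ of $\phi$ on $\PP(z)$ is a valuation on $\D(G)$.
By (D2) it vanishes on $\D(\Ker \phi)^{\times}$, and $F_{\phi} \PP(z) = \PP(z)$ for $z \in \D(\Ker \phi)^{\times}$.
Writing $b$ as a fraction, we also see that
\begin{equation} \label{eq_one}
F_{\phi} \PP(1 + b) = \{ 0 \} \quad \text{if } v_{\phi}(b) > 0.
\end{equation}

Let $C$ be a finite based chain complex of left vector spaces over a skew field.
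It is acyclic if and only if each basis can be divided into two parts so that, for all $j$, the submatrix $A_j$ of $\partial_j$ from the first part in degree $j$ to the second part in degree $j - 1$ is square and invertible.
In this case its \textit{Reidemeister torsion} is, up to sign,
\begin{equation} \label{eq_tau}
\tau(C) = \prod_j (\det A_j)^{(-1)^j},
\end{equation}
where $\det$ is the Dieudonn\'{e} determinant (see \cite{T, Fr}).
For a finite CW-pair $(X, X')$ with $\pi_1 X = G$, we denote by $\tau(X, X')$ the torsion of $\D(G) \otimes_{\Z[G]} C_*(\widetilde{X}, \widetilde{X}')$.
Changing the lifts of the cells translates $\PP(\tau(X, X'))$.

Now let $(M, \gamma)$ be connected, taut and balanced.
If $M$ is a ball, then $H_1(M) = 0$, both polytopes are understood to be the point $\{ 0 \}$, and there is nothing to prove.
\textit{From now on we assume that $M$ is not a ball.}
Then $b_1(M) > 0$.
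Moreover $\gamma$ is incompressible, since the components of $R_+$ and $R_-$ adjacent to a compressible suture would be disks.
The manifold $M$ is built on $R_+$ from equally many $1$-handles and $2$-handles, and the \textit{Fox matrix} $A$ is the matrix of the boundary operator $\partial_2$ of $C_*(\widetilde{M}, \widetilde{R}_+)$.
By \cite[Theorem 1.1]{He} the $L^2$-Betti numbers of $(M, R_+)$ vanish, that is, $A$ is invertible over $\D(\pi_1 M)$.

\begin{defn}
The \textit{torsion polytope} of $(M, \gamma)$ is $P^{(2)}(M, \gamma) := \PP(\tau(M, R_+)) = \PP(\det A)$.
\end{defn}

Kielak~\cite{Ke} proved that the polytope of the determinant of a matrix over the group ring is a single polytope.
We do not use this, and it may be regarded as a formal difference until Theorem \ref{thm_main}.

For $\rho \colon G \to GL_k(\C)$ we can also replace each $g \in G$ with the matrix $\rho(g) [g]$ over $\C[H_G]$.
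The resulting torsion over the field $\C(H_G)$ is denoted by $\tau^{\rho}$, and $\PP(\tau^{\rho})$ is defined by ordinary Newton polytopes.

\subsection{Closed manifolds}
Let $Y$ be a closed connected irreducible $3$-manifold with $b_1(Y) > 0$, and let $x$ be its Thurston norm~\cite{Th}.
The dual norm ball
\[ \T(Y) := \{ u \in H_1(Y; \R) ~;~ \phi(u) \leq x(\phi) \text{ for all } \phi \in H^1(Y) \} \]
is a centrally symmetric integral polytope.
For $\ft \in \Spinc(Y)$ we regard $c_1(\ft)$ as a point of $H_1(Y; \R)$.

\begin{thm}[{Friedl--L\"{u}ck \cite[Section 3.7]{FL}}] \label{thm_FL}
The torsion $\tau(Y)$ is defined, and $2 \PP(\tau(Y)) \doteq \T(Y)$.
\end{thm}

The next theorem holds for all closed $3$-manifolds.

\begin{thm}[{Ozsv\'{a}th--Szab\'{o} \cite[Theorem 7.1]{OS2}}] \label{thm_adj}
If $HF^+(W, \ft) \neq 0$, then every closed connected surface $Z \subset W$ of positive genus satisfies $|\langle c_1(\ft), [Z] \rangle| \leq - \chi(Z)$.
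\end{thm}

Since $\widehat{HF}(W, \ft)$ and $HF^+(W, \ft)$ vanish simultaneously, it follows that $c_1(\ft) \in \T(Y)$ whenever $\widehat{HF}(Y, \ft) \neq 0$.

\begin{thm}[Ozsv\'{a}th--Szab\'{o} \cite{OS4}, Ni \cite{N2}] \label{thm_N}
For every non-zero $\phi \in H^1(Y)$ there is $\ft \in \Spinc(Y)$ with $\phi(c_1(\ft)) = x(\phi)$ such that the totally twisted complex $\underline{\widehat{CF}}(Y, \ft)$ over $\Z[H_2(Y)]$ has non-zero homology over the field of fractions.
\end{thm}

This is \cite[Theorem 3.6]{N2}; see also \cite[Theorem 3.1]{AL}.
There the non-vanishing is stated over a Novikov field, twisted by any class $\omega$ in a non-empty open subset of $H^2(Y; \R)$.
If $\omega$ is chosen to be injective on $H_2(Y)$, then $\Z[H_2(Y)]$ embeds in the Novikov field, and we obtain the form above.

\section{Torsion of closures} \label{sec_3}
\subsection{Construction of a closure}
Let $T$ be a connected surface whose boundary is identified with the sutures, and set
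\[ \overline{M} := M \cup_{\gamma} (T \times [0, 1]), \qquad \overline{R}_+ := R_+ \cup (T \times 1), \qquad \overline{R}_- := R_- \cup (T \times 0). \]
The closed surfaces $\overline{R}_{\pm}$ are connected and have the same genus $g$.
We orient them so that their normals point out of $\overline{M}$ along $\overline{R}_+$ and into $\overline{M}$ along $\overline{R}_-$.
Gluing them by an orientation preserving diffeomorphism $h \colon \overline{R}_+ \to \overline{R}_-$, we get a closed manifold $Y$ containing a surface $\overline{R}$.
Let $\psi \in H^1(Y)$ be dual to $\overline{R}$, and let $i \colon M \to Y$ be the natural map.

\begin{lem} \label{lem_closure}
We can choose $T$ and $h$ so that $g \geq 2$ and the following hold.

(i) $Y$ is irreducible and $\pi_1 M \to \pi_1 Y$ is injective.

(ii) $i_* \colon H_1(M; \R) \to H_1(Y; \R)$ is injective.

(iii) $h$ is the identity on a one-holed torus $T_1 \subset T$, so that $Y$ contains $T_1 \times S^1$.

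(iv) $Y$ is not a graph manifold.
\end{lem}

\begin{proof}
Let $e_1, \dots, e_n$ be a basis of $H^1(M)$.
We take $T$ to contain disjoint subsurfaces $T'$ and $T''$, of genus $2$ and $n$ respectively, each with one boundary circle.
Let $a_j, b_j$ be a symplectic basis of $H^1(T'') \cong H^1(T'', \partial T'')$.
The union of the sutures bounds $R_+$, and so $e_j$ vanishes on it.
Hence $e_j$ extends to a class $\bar{e}_j \in H^1(\overline{M})$ which restricts to $0$ on $T'$ and to $a_j$ on $T''$.

Set $\Sigma_{\pm} := \overline{R}_{\pm} \setminus \Int T'$, and let $u_j^{\pm} \in H^1(\Sigma_{\pm})$ be the restriction of $\bar{e}_j$.
We regard $b_j$ as a class on $\Sigma_{\pm}$ by extending it by zero.
The intersection forms satisfy
\[ u_j^{\pm} \cdot b_l = \delta_{jl}, \qquad b_j \cdot b_l = 0, \qquad u_j^+ \cdot u_l^+ = u_j^- \cdot u_l^-, \]
where the last equation holds because $\overline{R}_+$ and $\overline{R}_-$ are homologous in $\overline{M}$.
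So the classes $u_j^+, b_j$ and the classes $u_j^-, b_j$ span isometric unimodular sublattices.
Their orthogonal complements are unimodular alternating lattices of the same rank, and are isometric too.
Thus some isometry $H^1(\Sigma_-) \to H^1(\Sigma_+)$ sends $u_j^-$ to $u_j^+$ for all $j$.
It is induced by a diffeomorphism $h \colon \Sigma_+ \to \Sigma_-$ which is the identity on $\partial T'$.

Choose disjoint one-holed tori $T_1, T_2 \subset T'$.
We extend $h$ over $T'$ by the monodromy of the figure-eight knot on $T_2$ and by the identity elsewhere.
Then $h$ matches the restrictions of $\bar{e}_j$ to $\overline{R}_{\pm}$, so that $\bar{e}_j$ comes from a class on $Y$.
Hence $H^1(Y) \to H^1(M)$ is surjective, which proves (ii).
Condition (iii) holds by construction.

The annuli $\gamma$ are incompressible on both sides.
Therefore $\overline{M}$ is irreducible and $\pi_1 M$ injects into $\pi_1 \overline{M}$.
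A compressing disk for $\overline{R}_{\pm}$ would meet $\gamma$ only in circles and in arcs with both ends on the same side.
These can be removed, which contradicts the incompressibility of $R_{\pm}$ in $M$ and of $T$ in $T \times [0, 1]$.
So $\overline{R}$ is incompressible, and (i) follows.
Finally, the mapping torus of $h|_{T_2}$ is a hyperbolic submanifold of $Y$ bounded by an incompressible torus, which gives (iv).
\end{proof}

We fix such a closure for the rest of the paper, and set $F := F_{\psi} \T(Y)$.

\subsection{Leading terms}
The results of this subsection are versions of those in \cite{FK, D}.
We give the short proofs, since we also need the weights $w_j$ below and the twisted case.

\begin{lem} \label{lem_Gauss}
Let $v$ be a valuation on a skew field and let $w_1, \dots, w_n \in \R$.
If an $n \times n$ matrix $E$ satisfies $v(E_{jl}) > w_j - w_l$ for all $j, l$, then $I + E$ is invertible, and $\det(I + E)$ is represented by an element $1 + b$ with $v(b) > 0$.
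\end{lem}

\begin{proof}
We have $v(E_{11}) > 0$, and so $v(1 + E_{11}) = 0$.
Clearing the first column replaces $E_{jl}$, for $j, l \geq 2$, with $E_{jl} - E_{j1} (1 + E_{11})^{-1} E_{1l}$, which satisfies the same inequality.
Elements of the form $1 + b$ with $v(b) > 0$ are closed under products, so the lemma follows by induction on $n$.
\end{proof}

\begin{lem} \label{lem_lead}
Let $C$ be a finite based free chain complex over $\Z[\pi_1 Y]$ whose boundary matrices involve only group elements with $\psi \geq 0$.
Let $C^0$ be obtained by deleting all terms with $\psi > 0$.
If $C^0$ is acyclic over $\D(\pi_1 Y)$, then so is $C$, and
\[ F_{\psi} \PP(\tau(C)) = \PP(\tau(C^0)). \]
The same holds for the torsion $\tau^{\rho}$.
\end{lem}

\begin{proof}
Choose invertible submatrices $A_j^0$ for $C^0$ as in \eqref{eq_tau}, and let $A_j$ be the corresponding submatrices for $C$.
The entries of $(A_j^0)^{-1}$ lie in $\D(\Ker \psi)$.
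Hence $A_j = A_j^0 (I + E_j)$, where the entries of $E_j$ have positive valuation $v_{\psi}$.
By Lemma \ref{lem_Gauss} and \eqref{eq_one}, $A_j$ is invertible and
\[ F_{\psi} \PP(\det A_j) = F_{\psi} \PP(\det A_j^0) = \PP(\det A_j^0). \]
Now we apply \eqref{eq_tau}.
In the twisted case we use the field of fractions of the group ring of $\Ker(\psi \colon H_{\pi_1 Y} \to \Z)$ in place of $\D(\Ker \psi)$.
\end{proof}

\subsection{The torsion polytope as a face}
The following is a case of the decomposition formula of \cite{D}, combined with Theorem \ref{thm_FL}.

\begin{prop} \label{prop_torsion}
We have $2 i_* P^{(2)}(M, \gamma) \doteq F$.
\end{prop}

\begin{proof}
Give $Y$ a CW-structure in which $\overline{R}$ is a subcomplex.
The infinite cyclic cover associated to $\psi$ is a union of copies $\overline{M}_m$ of $\overline{M}$, $m \in \Z$, where $\overline{R}_+ \subset \overline{M}_m$ is glued to $\overline{R}_- \subset \overline{M}_{m+1}$.
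A deck transformation $\sigma$ carries $\overline{M}_m$ to $\overline{M}_{m + \psi(\sigma)}$.
We lift all cells of $Y$ to the part of the universal cover lying over $\overline{M}_0 \setminus \overline{R}_+$.
Then the boundary matrices of $C := C_*(\widetilde{Y})$ involve only elements with $\psi = 0$ or $\psi = 1$, and $C^0$ is induced from the chain complex of $(\overline{M}, \overline{R}_+)$.

Collapsing $T \times [0, 1]$ shows that $C^0$ is simple homotopy equivalent to the complex induced from $(M, R_+)$.
By Lemma \ref{lem_closure} (i) and (D1) it is acyclic, and its torsion is the image of $\det A$ in $\D(\pi_1 Y)$.
By Lemma \ref{lem_closure} (ii), the inclusion $\D(\pi_1 M) \subset \D(\pi_1 Y)$ restricts to an inclusion of the crossed products in (D2) which acts on supports by $i_*$.
Hence $\PP(\tau(C^0)) \doteq i_* P^{(2)}(M, \gamma)$.
The proposition now follows from Lemma \ref{lem_lead} and Theorem \ref{thm_FL}.
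\end{proof}

\section{Floer homology of closures} \label{sec_4}
Let $\s \in \Spinc(M, \gamma)$.
We extend a vector field representing $\s$ by the vertical field on $T \times [0, 1]$, and glue along $\overline{R}$.
This defines $\bar{\s} \in \Spinc(Y)$, and
\begin{equation} \label{eq_bar}
\psi(c_1(\bar{\s})) = 2 - 2g, \qquad c_1(\bar{\s}_1) - c_1(\bar{\s}_2) = 2 i_* (\s_1 - \s_2).
\end{equation}
Let $\overline{P} \subset H_1(Y; \R)$ be the convex hull of the points $c_1(\bar{\s})$ with $\s \in \Su(M, \gamma)$.
Then $\overline{P} \doteq 2 i_* P(M, \gamma)$.
We shall show that $\overline{P} \subset F$ and that $\overline{P}$ contains a translate of $F$.

Both steps use the following sutured manifold.
Let $T_0$ be $T$ with an open disk in $T_1$ removed, and let $(N, \nu)$ be $M \cup_{\gamma} (T_0 \times [0, 1])$, with one suture along the new boundary circle.
A Heegaard diagram of $(N, \nu)$ is obtained by gluing $T_0$ to the boundary of a diagram of $(M, \gamma)$.
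This does not change the Floer complex, since regions meeting the boundary have multiplicity zero.
Hence vertical extension maps $\Su(M, \gamma)$ onto $\Su(N, \nu)$.

\subsection{The upper bound}
We first need an adjunction inequality for closed surfaces in a knot exterior.
The argument is the one in the proof of \cite[Corollary 4.5]{OS3}.

\begin{lem} \label{lem_adj}
Let $K$ be a null-homologous knot in a closed $3$-manifold $W$, and let $\ft \in \Spinc(W)$.
If the summand of $\widehat{HFK}(W, K)$ lying over $\ft$ is non-zero, then every closed connected surface $Z \subset W \setminus K$ of positive genus satisfies $|\langle c_1(\ft), [Z] \rangle| \leq - \chi(Z)$.
\end{lem}

\begin{proof}
Fix a Seifert surface, and let $m$ be the largest Alexander grading in which this summand is non-zero.
For $C := CFK^{\infty}(W, K, \ft)$ with its usual filtrations $i, j$, there is an exact sequence
\[ 0 \to C \{ i < 0, \, j \geq m - 1 \} \to C \{ i \geq 0 \text{ or } j \geq m - 1 \} \to C \{ i \geq 0 \} \to 0. \]
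The first complex is finitely generated.
Its graded piece at $(i, j)$ is $\widehat{CFK}$ in Alexander grading $j - i \geq m$, and equality holds only for $(i, j) = (-1, m - 1)$.
So the first complex has non-zero homology, and hence so has one of the other two.

The homology of the third complex is $HF^+(W, \ft)$.
By the large surgery theorem \cite[Theorem 4.4]{OS3}, that of the second is $HF^+(W', \ft')$, where $W'$ is a large integral surgery on $K$, and $\ft$ and $\ft'$ extend to one $\Spinc$ structure on the surgery cobordism.
In particular $\ft$ and $\ft'$ agree on the exterior of $K$.
Thus Theorem \ref{thm_adj}, applied to $W$ or to $W'$, gives the inequality.
\end{proof}

Given a surface in $Y$, we choose a knot which misses it.

\begin{prop} \label{prop_upper}
We have $x(\psi) = 2g - 2$ and $\overline{P} \subset F$.
\end{prop}

\begin{proof}
Let $\s \in \Su(M, \gamma)$ and $\phi \in H^1(Y)$.
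We claim that
\begin{equation} \label{eq_upper}
|\phi(c_1(\bar{\s}))| \leq x(\phi).
\end{equation}

Let $c, c^* \subset T_1$ be simple closed curves meeting transversely in one point, and let $\eta \in H^1(Y)$ be dual to the torus $c^* \times S^1$.
Then $x(\eta) = 0$.
Also $\eta(c_1(\bar{\s})) = 0$, because the plane field of $\bar{\s}$ is trivial over $T_1 \times S^1$.
Adding a multiple of $\eta$ to $\phi$ therefore changes neither side of \eqref{eq_upper}.
Since $\eta(c) = \pm 1$, we may assume that $\phi(c) = 1$.

Let $Z$ be a norm minimizing surface dual to $\phi$, without sphere components and transverse to the torus $c \times S^1$.
As $\phi(c) \neq 0$, some component of $Z \cap (c \times S^1)$ is essential in this torus.
Let $L \subset c \times S^1$ be a parallel copy of it which is disjoint from $Z$.
Then $\phi(L) = 0$.
Since $\phi(c) = 1$ and $L$ is primitive in the torus, $L$ has degree $\pm 1$ over $S^1$.
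After an ambient isotopy, which also moves $Z$, the curve $L$ meets each $T_1 \times \{ \theta \}$ transversely in one point.

Let $X$ be the exterior of a thin neighborhood of $L$, so that $Z \subset \Int X$, and set $R := \overline{R} \cap X$.
Let $\mu \subset \partial X$ consist of two parallel sutures, each meeting $\partial R$ once.
Decomposing $(X, \mu)$ along $R$ gives $(N, \nu)$, by an identification which is the identity on $M$ and preserves the levels of $T \times [0, 1]$.
By Theorem \ref{thm_J} (ii), $\s$ gives an element $\fu \in \Su(X, \mu)$ whose plane field is isomorphic to that of $\bar{\s}$ away from $\partial X$.

Filling $X$ along the slope of $\mu$, we get a null-homologous knot $K \subset W$ with Seifert surface $R$.
We have $SFH(X, \mu) = \widehat{HFK}(W, K)$ by \cite[Proposition 9.2]{J1}, and the $\Spinc$ structure of $W$ underlying $\fu$ has the same Chern class over $\Int X$ as $\bar{\s}$.
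Applying Lemma \ref{lem_adj} to each component of $Z$, we obtain \eqref{eq_upper}.

Thus $\overline{P} \subset \T(Y)$.
Since $\Su(M, \gamma)$ is non-empty, \eqref{eq_bar} and \eqref{eq_upper} give $x(\psi) \geq 2g - 2$, and $\overline{R}$ gives the reverse inequality.
So $2 - 2g$ is the minimum of $\psi$ on $\T(Y)$, and $\overline{P} \subset F$.
\end{proof}

\subsection{The lower bound}
In this subsection $L$ is a circle $\{ * \} \times S^1 \subset T_1 \times S^1$, $X$ is its exterior, and $R := \overline{R} \cap X$.
We now give $X$ two sutures $\lambda$ which are meridians of $L$, that is, parallel to $\partial R$.

Choose a doubly pointed Heegaard diagram $(\Sigma, \boldsymbol{\alpha}, \boldsymbol{\beta}, w, z)$ of $(Y, L)$.
By winding as in \cite[Section 5]{OS1}, we make it weakly admissible for all $\Spinc$ structures with respect to each of the two base points.
Removing disks around $w$ and $z$ gives an admissible diagram of $(X, \lambda)$.
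The two base points define maps
\[ \s_w, \s_z \colon \Spinc(X, \lambda) \to \Spinc(Y), \]
which are affine over $H_1(X) \to H_1(Y)$ and differ by $\pm [L]$; see \cite[Lemma 2.19]{OS1}.
We name the base points so that
\begin{equation} \label{eq_wz}
\psi(c_1(\s_z(\fu))) = \psi(c_1(\s_w(\fu))) - 2 \quad \text{for all } \fu \in \Spinc(X, \lambda).
\end{equation}

The passage from twisted to untwisted coefficients in the next proof follows Hedden and Ni~\cite{HN}.
We specialize one step further, to a value at which the twisting parameter is zero.

\begin{lem} \label{lem_lift}
For each vertex $u$ of $\T(Y)$, there are $\fu, \fu' \in \Su(X, \lambda)$ with $c_1(\s_w(\fu)) = c_1(\s_z(\fu')) = u$.
\end{lem}

\begin{proof}
By symmetry it suffices to find $\fu$.
Choose $\phi \in H^1(Y)$ which attains its maximum on $\T(Y)$ only at $u$, and take $\ft$ as in Theorem \ref{thm_N}.
We compute $\underline{\widehat{CF}}(Y, \ft)$ with the base point $w$.
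It is a finitely generated free complex, say of rank $n$.
Over any field its homology has dimension $n - 2 \rank \partial$, and the rank of a matrix does not increase under specialization.
Hence the homology remains non-zero after we apply any ring homomorphism from $\Z[H_2(Y)]$ to a field.

The augmentation to $\F$ gives $\widehat{HF}(Y, \ft) \neq 0$.
So $c_1(\ft) \in \T(Y)$, and the choice of $\phi$ forces $c_1(\ft) = u$.

Next we identify $H_2(Y)$ with the group of periodic domains, and send a periodic domain $\mathcal{P}$ to $U^{n_z(\mathcal{P})} \in \F(U)$.
After the generators are rescaled by powers of $U$, the differential becomes
\[ \partial \mathbf{x} = \sum_{\mathbf{y}} \sum_{\xi} \# \widehat{\mathcal{M}}(\xi) \, U^{n_z(\xi)} \, \mathbf{y}, \]
where $\xi$ runs over the classes of Whitney disks from $\mathbf{x}$ to $\mathbf{y}$ with Maslov index $1$ and $n_w(\xi) = 0$.
Since $n_z(\xi) \geq 0$ for holomorphic disks, this complex is defined over $\F[U]$.
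It has non-zero homology over $\F(U)$, and hence also at $U = 0$.
At $U = 0$ its homology is the direct sum of the groups $SFH(X, \lambda, \fu)$ with $\s_w(\fu) = \ft$.
\end{proof}

\begin{prop} \label{prop_lower}
The polytope $\overline{P}$ contains a translate of $F$.
\end{prop}

\begin{proof}
We isotope $R$ so that $\partial R$ is the core of the annulus $R_+(\lambda)$.
Then Theorem \ref{thm_J} applies to both $R$ and $-R$.
By \eqref{eq_c}, the values of $\langle c_1(\fu, t), [R] \rangle$ on $\Su(X, \lambda)$ lie in the interval $[c(R, t), -c(-R, t)]$, whose length is $-2 \chi(R) = 4g - 2$.

The function $\ell(\fu) := \psi(c_1(\s_w(\fu)))$ differs from $\langle c_1(\fu, t), [R] \rangle$ by a constant, because the two functions are affine with the same linear part.
By Lemma \ref{lem_lift} applied to $w$ and a vertex of $F$, it takes the value $2 - 2g$ on $\Su(X, \lambda)$.
By the same lemma applied to $z$ and a vertex of $-F$, and by \eqref{eq_wz}, it takes the value $2g$.
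These values differ by $4g - 2$.
Hence $\ell(\fu) = 2 - 2g$ if and only if $\langle c_1(\fu, t), [R] \rangle = c(R, t)$.

Let $(N, \nu')$ be the result of decomposing $(X, \lambda)$ along $R$.
Here $\nu'$ consists of three parallel copies of $\nu$.
By Theorem \ref{thm_J} (ii) and Lemma \ref{lem_lift}, we conclude that
\begin{equation} \label{eq_vertices}
\{ c_1(\s_w(f_R(\s'))) ~;~ \s' \in \Su(N, \nu') \} \text{ contains every vertex of } F.
\end{equation}

It remains to remove the two extra sutures.
Let $S \subset N$ be a boundary parallel copy of $R$, with $\partial S$ in an outermost annulus of $\nu'$, which cuts off the other two sutures.
Decomposing along $S$ gives the disjoint union of $(N, \nu)$ and $(B, \beta)$, where $B = R \times [0, 1]$ and $\beta$ consists of three sutures parallel to $\partial R$.
Since $[S] = 0$ in $H_2(N, \partial N)$, the number $\langle c_1(\s', t), [S] \rangle$ is independent of $\s'$.
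It equals $c(S, t)$ on the image of $f_S$, and therefore everywhere.
So Theorem \ref{thm_J} (ii) gives
\[ \Su(N, \nu') = f_S(\Su(N, \nu) \times \Su(B, \beta)). \]

The manifold $(B, \beta)$ has the following Heegaard diagram.
The surface has genus $g$ and three holes, which lie in a row inside a disk.
One curve encircles the first two holes, the other encircles the last two, and they meet in two points.
The $\Spinc$ structures of the two generators differ by the class of the middle hole.
This class is a suture, which is zero in $H_1(B)$.
Hence $\Su(B, \beta)$ has at most one element.

It follows that the set in \eqref{eq_vertices} is a translate of the set of all $c_1(\bar{\s})$ with $\s \in \Su(M, \gamma)$, which proves the proposition.
\end{proof}

\subsection{Comparison of the polytopes}
A compact set cannot contain a non-trivial translate of itself.
So Propositions \ref{prop_upper} and \ref{prop_lower} give the following.

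\begin{thm} \label{thm_face}
We have $\overline{P} = F$.
In particular $2 i_* P(M, \gamma) \doteq F$.
\end{thm}

\begin{thm} \label{thm_main}
For every connected taut balanced sutured manifold, $P(M, \gamma) \doteq P^{(2)}(M, \gamma)$.
\end{thm}

\begin{proof}
Write $P^{(2)}(M, \gamma) = Q_1 - Q_2$ with polytopes $Q_1, Q_2$.
By Proposition \ref{prop_torsion} and Theorem \ref{thm_face}, $i_* (P(M, \gamma) + Q_2)$ is a translate of $i_* Q_1$.
The translation vector lies in the image of $i_*$, and $i_*$ is injective.
Hence $P(M, \gamma) + Q_2 \doteq Q_1$.
\end{proof}

\begin{rem}
Suppose that $M$ is a handlebody and that $R_+$ is connected.
Let $x_1, \dots, x_n$ be a basis of the free group $\pi_1 M$, and let $y_1, \dots, y_n \in \pi_1 M$ be the images of a basis of $\pi_1 R_+$.
Since the Whitehead group of a free group vanishes, $\tau(M, R_+)$ is the Dieudonn\'{e} determinant of the Jacobian $(\partial y_j / \partial x_l)$.
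Thus the sutured Floer polytope is determined by the words $y_j$ through Fox calculus, even when the abelianized Jacobian is singular.
\end{rem}

\section{Finite representations and finite coverings} \label{sec_5}
We first replace the Linnell skew field with a finite-dimensional representation.

\begin{thm} \label{thm_rep}
There is a representation $\rho \colon \pi_1 M \to U(k)$ with finite image such that $\det A^{\rho} \neq 0$ and $\PP(\det A^{\rho}) \doteq k P(M, \gamma)$.
\end{thm}

\begin{proof}
The closure $Y$ is irreducible and is not a graph manifold, and $b_1(Y) \geq 2$ by Lemma \ref{lem_closure} (iii).
By the theorem of Friedl and Vidussi~\cite{FV} that twisted torsion detects the Thurston norm, there is $\rho \colon \pi_1 Y \to U(k)$ with finite image such that $\tau^{\rho}(Y)$ is defined and $\PP(\tau^{\rho}(Y))$ has width $k x(\phi)$ in the direction of every $\phi \in H^1(Y)$.
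By duality for unitary representations~\cite{FKK}, this polytope is centrally symmetric.
Hence
\begin{equation} \label{eq_FV}
2 \PP(\tau^{\rho}(Y)) \doteq k \T(Y).
\end{equation}

We lift the cells as in the proof of Proposition \ref{prop_torsion}, and show that $C^0$ is acyclic with twisted coefficients.
Write $\C(H_{\pi_1 Y}) = \K(s)$, where $\K$ is generated by the elements with $\psi = 0$, and $\psi(s) = 1$.
The twisted complex $C$ is defined over the discrete valuation ring $\K[s]_{(s)}$, its homology modules are torsion, and $C / s C = C^0$.
The homology of $C^0$ is concentrated in degrees $1$ and $2$.
If $H_j(C) \neq 0$, then $H_j(C^0)$ and $H_{j+1}(C^0)$ are both non-zero, and so $j = 1$.
Therefore the order of $\tau^{\rho}(Y)$ at $s = 0$ is the length of $H_1(C)$.
It is non-negative, and it is zero only if $C^0$ is acyclic.

Lifting the cells over $\overline{M}_0 \setminus \overline{R}_-$ instead multiplies the torsion by $s^{k(2 - 2g)}$, up to a unit of $\K$.
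The same argument at $s = \infty$, using the pair $(M, R_-)$, then shows that the degree of $\tau^{\rho}(Y)$ in $s$ is at most $k(2g - 2)$.
But the degree minus the order is $k x(\psi) = k(2g - 2)$.
So the order is zero and $C^0$ is acyclic.

The torsion of $C^0$ is the image of $\det A^{\rho}$, where $\rho$ is restricted to $\pi_1 M$.
By Lemma \ref{lem_lead}, \eqref{eq_FV} and Theorem \ref{thm_face},
\[ 2 i_* \PP(\det A^{\rho}) \doteq k F \doteq 2k \, i_* P(M, \gamma), \]
and the injectivity of $i_*$ completes the proof.
\end{proof}

Next let $p \colon \widehat{M} \to M$ be a connected covering of finite degree $d$, and set $\hat{\gamma} := p^{-1}(\gamma)$.
Then $(\widehat{M}, \hat{\gamma})$ is balanced.
It is taut by \cite[Theorem 1.1]{He}, since $L^2$-Betti numbers are multiplicative under finite coverings.

\begin{thm} \label{thm_cover}
We have $p_* P(\widehat{M}, \hat{\gamma}) \doteq d \, P(M, \gamma)$.
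\end{thm}

\begin{proof}
Set $G := \pi_1 M$ and $G' := \pi_1 \widehat{M}$, and let $g_1, \dots, g_d$ represent the cosets $G' g$.
By (D1), the equations $g_j y = \sum_l r(y)_{jl} \, g_l$ define a ring homomorphism $r$ from $\D(G)$ to the ring of $d \times d$ matrices over $\D(G')$.
Applying $r$ to the entries of $A$ gives a Fox matrix $r(A)$ of $(\widehat{M}, \hat{\gamma})$.
Elementary row operations reduce $A$ to a diagonal matrix with entries $y, 1, \dots, 1$, and then $\det r(A) = \det r(y)$.

Let $\phi \in H^1(M)$ be primitive and set $v := v_{\phi}$.
By (D2), $v$ restricts to $v_{p^* \phi}$ on $\D(G')$.
A polytope is determined by the minima of all such $\phi$.
In view of Theorem \ref{thm_main}, it is therefore enough to prove that
\begin{equation} \label{eq_norm}
v(\det r(y)) = d \, v(y) \quad \text{for all } y \in \D(G)^{\times}.
\end{equation}

We call the elements of $\D(\Ker \phi) g$ homogeneous of degree $\phi(g)$, and set $w_j := \phi(g_j)$.
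Let $y \neq 0$ be homogeneous of degree $m$.
By (D1) applied to $G' \cap \Ker \phi \leq \Ker \phi$, the element $g_j y$ is a left $\D(G' \cap \Ker \phi)$-linear combination of group elements with $\phi = m + w_j$.
Hence $r(y)_{jl}$ is homogeneous of degree $m + w_j - w_l$.
Gaussian elimination preserves this pattern, and so $v(\det r(y)) = dm$.

If $b$ is a finite sum of homogeneous elements of positive degree, then the same computation gives $v(r(b)_{jl}) > w_j - w_l$.
Thus $v(\det r(1 + b)) = 0$ by Lemma \ref{lem_Gauss}.
By (D2), the group $\D(G)^{\times}$ is generated by the non-zero homogeneous elements and these elements $1 + b$.
Both sides of \eqref{eq_norm} are homomorphisms in $y$, so the equation follows.
\end{proof}

\begin{rem}
Our results concern only the convex hull of $\Su(M, \gamma)$.
They do not determine which of its other lattice points carry Floer homology, nor the ranks of the groups, and the proof of Theorem \ref{thm_rep} gives no bound on $k$.
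\end{rem}

\end{document}
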